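\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{The logarithmic factor in the multicolour container theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry, O'Connell, Str\"omberg and Uzzell showed that the $k$-colourings of $K_n$ avoiding a family of colourings of $K_N$ can be covered by a small collection of templates, each admitting few forbidden configurations. The container theorems of Balogh--Morris--Samotij and Saxton--Thomason bound the logarithm of the number of templates needed by $O(n^{2-2/(N+1)}\log n)$.

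\noindent We show that the factor $\log n$ can be reduced, but cannot be removed.
\begin{enumerate}[(i)]
\item For every forbidden family, it may be replaced by $(\log n)^{2/(N+1)}$.
\item Already for $K_N$-free graphs, a factor of order $(\log n)^{2/((N+1)(N-2))}$ is necessary.
\item The two bounds agree for $N=3$. In particular, for small fixed $\eps>0$, the least number of graphs with at most $\eps n^3$ triangles needed to cover all triangle-free graphs on $n$ vertices is $\exp(\Theta(n^{3/2}\sqrt{\log n}))$.
\end{enumerate}
Both bounds are proved for colourings of $l$-uniform hypergraphs, where they agree whenever $N=l+1$. For larger $N$ they differ by a factor of order at most $(\log n)^{2/9}$, and the exact power of the logarithm remains open.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Notation and basic definitions}
Put $[n]=\{1,\dots,n\}$, and let $V^{(s)}$ be the family of $s$-element subsets of a set $V$. An \emph{$l$-graph} on $V$ is a family $G\subseteq V^{(l)}$, so $|G|$ is its number of edges. We write $K_n^{(l)}=[n]^{(l)}$ and $G[A]=G\cap A^{(l)}$. A set $A$ is \emph{independent} if $G[A]=\emptyset$, and it is a \emph{clique} if $|A|\geq l$ and $G[A]=A^{(l)}$. An \emph{$N$-clique} is a clique of size $N$. The \emph{link} of a vertex $x$ is the $(l-1)$-graph $G_x=\{e\setminus\{x\}: x\in e\in G\}$. A \emph{cover} of $G$ is a family $\mathcal{B}$ of nonempty sets such that every edge of $G$ contains a member of $\mathcal{B}$.

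If $\mu$ is a measure on a finite family of sets, the \emph{degree} of a set $S$ in $\mu$ is
\[\mu[S]:=\sum_{Q\supseteq S}\mu(Q).\]

Throughout the paper, $N>l\geq2$ are fixed integers and
\[r:=\binom{N}{l},\qquad m:=\frac{r-1}{N-l}.\]
The function $s\mapsto\binom{l+s}{l}-1$ is strictly convex for $s\geq 0$ and vanishes at $0$, so $m\geq l$. For graphs $m=(N+1)/2$. Logarithms are natural, and all constants may depend on $l$ and $N$.

If $X$ is a sum of $h$ independent indicator variables and $\delta>0$, then the inequalities of Chernoff and Hoeffding state that
\begin{equation}\label{eq:tails}
\Prob\bigl(X\leq \tfrac12\E X\bigr)\leq e^{-\E X/8}\qquad\text{and}\qquad \Prob(X\geq \E X+\delta h)\leq e^{-2\delta^2h}.
\end{equation}

\subsection{Background: multicolour containers}
A basic consequence of the container theories of Balogh, Morris and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST} is that, for fixed $\eps>0$, the $K_N^{(l)}$-free $l$-graphs on $[n]$ can be covered by
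\begin{equation}\label{eq:old}
\exp\bigl(O(n^{l-1/m}\log n)\bigr)
\end{equation}
$l$-graphs, each with at most $\eps n^N$ cliques of size $N$. The case of triangles, with its $n^{O(n^{3/2})}$ containers, is the standard first example of the method~\cite{BMSsurvey}.

Saxton and Thomason~\cite{ST} and Balogh and Wagner~\cite{BW} applied containers to colourings by assigning a list of colours to each edge. General theorems of this kind were proved by Falgas-Ravry, O'Connell, Str\"omberg and Uzzell~\cite{FOSU} (see also~\cite{FOU}) and, independently, by Terry~\cite{Terry}. The multicolour container theorem~\cite[Theorem~2.6]{FOSU} covers the $k$-colourings of $K_n$ that avoid a given family of colourings of $K_N$ by $\exp(O(n^{2-1/(2r-1)}))$ templates. Its proof goes through linear hypergraphs. Using the full container theorem instead, as Terry does, leads to the bound~\eqref{eq:old}.

Later container lemmas, due to Balogh and Samotij~\cite{BS}, Campos and Samotij~\cite{CS} and Campos and Cheng~\cite{CC}, have a much better dependence on the uniformity. For fixed $N$ they do not improve on~\eqref{eq:old}. In all of these approaches a container is specified by a fingerprint of at least order $n^{l-1/m}$ edges, and naming each edge costs a factor of $\log n$.

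\subsection{Background: lower bounds}
Gunby, He and Narayanan~\cite{GHN} studied the number of containers needed for triangle-free graphs, in connection with thresholds of down-sets. For containers missing $\alpha n^2$ edges, where $0<\alpha<1/4$, they placed the logarithm of this number between $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$. They also used the Ajtai--Koml\'os--Szemer\'edi bound on Ramsey numbers to give a more efficient family whose members miss only $O(n\log n)$ edges. A lemma of Warnke~\cite{Warnke} extends their lower bound to other forbidden graphs, and gives $\Omega(n^{2-1/m})$ for $K_N$.

Thus, for graphs, the power of $n$ in~\eqref{eq:old} is correct. We know of no earlier result showing either that the logarithmic factor can be reduced or that some such factor is necessary.

\subsection{Contributions of this paper}
We prove both of these statements. Let $\cont(n,\FF,\eps)$ be the least number of templates for which the multicolour container theorem holds, with forbidden family $\FF$ and error $\eps$ (see Definition~\ref{def:cont}). For $k\geq2$ colours and small fixed $\eps$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
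\begin{equation}\label{eq:summary}
c_0\,n^{l-1/m}(\log n)^{1/(r-1)}\ \leq\ \log\max_{\FF}\cont(n,\FF,\eps)\ \leq\ C_0\,n^{l-1/m}(\log n)^{1/m}.
\end{equation}
Both inequalities hold for the uncoloured problem of $K_N^{(l)}$-free $l$-graphs. Since $m\geq 2$, the upper bound improves on~\eqref{eq:old} for all $N$ and $l$. When $N=l+1$ we have $m=r-1=l$, so~\eqref{eq:summary} is sharp up to a constant factor. When $N\geq l+2$ we do not determine the power of the logarithm.

For the upper bound, set $q=(\log n/n)^{1/m}$. We use a fingerprint which is denser than usual, of density $q$, but which lies in the links of only $O(n/\log n)$ vertices. There are just $\exp(O(qn^l))$ such fingerprints. The resulting container may fail to contain $O(qn^l)$ of the edges, but these can be covered at a constant cost each, without being named. For the lower bound we use an $N$-partite $l$-graph in which all types of edge but one are random, and the last type consists of all edges that complete no $N$-clique.

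Several of our tools are borrowed. We use a container lemma of Campos and Samotij~\cite{CS} inside vertex links. Discarding sets whose degree has become too large, and taking union bounds over fingerprints in a random set, are techniques from~\cite{BMS,ST}. We work with measures in place of hypergraphs, as do Nenadov and Pham~\cite{NP}. Lemma~\ref{lem:dichotomy} is close in spirit to the containers for `non-Janson' sets of Arag\~ao, Campos, Dahia, Filipe and Marciano~\cite{ACDFM}, and its minimax step is the usual argument from boosting~\cite{FS}. The edge density in our lower bound is the one reached by the $H$-free process of Bohman and Keevash~\cite{BK}, although we do not use that process.

\subsection{Structure of the paper}
In Section~\ref{sec:upper} we state our main results and prove the upper bound. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:apps} applies the two bounds to the problems studied in~\cite{GHN,Warnke}, and Section~\ref{sec:conclusion} describes what is left open.

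\section{Multicolour containers}\label{sec:upper}

\subsection{Key definitions: templates and bad sets}
We follow the terminology of~\cite{FOSU}. A \emph{$k$-colouring} of $K_n^{(l)}$ is a map $c:[n]^{(l)}\to[k]$. A \emph{template} $t$ assigns a nonempty \emph{palette} $t(e)\subseteq[k]$ to every edge $e$, and a colouring is regarded as a template whose palettes are singletons. A template $t'$ is \emph{contained} in $t$ if $t'(e)\subseteq t(e)$ for all $e$.

Given $Q=\{x_1<\dots<x_N\}\subseteq[n]$ and $J\in[N]^{(l)}$, put $Q_J=\{x_i:i\in J\}$.

\begin{definition}[Bad sets and the container number]\label{def:cont}
Let $\FF$ be a family of $k$-colourings of $K_N^{(l)}$. An $N$-set $Q$ is \emph{bad} for a template $t$ if some $F\in\FF$ satisfies $F(J)\in t(Q_J)$ for all $J\in[N]^{(l)}$. We write $\Forb(\FF)_n$ for the set of colourings of $K_n^{(l)}$ with no bad set.

The \emph{container number} $\cont(n,\FF,\eps)$ is the least size of a collection of templates, each with at most $\eps\binom nN$ bad sets, such that every member of $\Forb(\FF)_n$ is contained in one of them.
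\end{definition}

We shall pass between colourings of $K_n^{(l)}$ and $l$-graphs on $[N]\times[n]$ using the following notation. For $J=\{i_1<\dots<i_l\}\subseteq[N]$ and $e=\{x_1<\dots<x_l\}\subseteq[n]$, let
\[J*e:=\{(i_1,x_1),\dots,(i_l,x_l)\}.\]

\subsection{Main results}

\begin{theorem}\label{thm:upper}
For all $k\geq2$ and $\eps>0$ there are constants $C_0$ and $n_0$ with the following property. If $\FF$ is any family of $k$-colourings of $K_N^{(l)}$ and $n\geq n_0$, then some collection $\mathcal T$ of templates for $K_n^{(l)}$ satisfies:
\begin{enumerate}[(i)]
\item every template with no bad set, and in particular every member of $\Forb(\FF)_n$, is contained in a member of $\mathcal T$;
\item every member of $\mathcal T$ has at most $\eps\binom nN$ bad sets;
\item $|\mathcal T|\leq\exp\bigl(C_0\,n^{l-1/m}(\log n)^{1/m}\bigr)$.
\end{enumerate}
\end{theorem}

Property~(i) is the stronger form of containment used in~\cite{FOU}.

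\begin{theorem}\label{thm:lower}
Suppose that either
\begin{enumerate}[(a)]
\item $k\geq2$ and $0<\eps<N!/N^N$, or
\item $k\geq2^r$ and $0<\eps<1$.
\end{enumerate}
Then there are a family $\FF$ of $k$-colourings of $K_N^{(l)}$ and a constant $c_0>0$ such that, for all large $n$,
\[\cont(n,\FF,\eps)\geq\exp\bigl(c_0\,n^{l-1/m}(\log n)^{1/(r-1)}\bigr).\]
In case~(a) one may take $\FF$ to consist of a single monochromatic colouring.
\end{theorem}

\begin{corollary}
If $N=l+1$, and $k$ and $\eps$ are as in Theorem~\ref{thm:lower}, then
\[\max_{\FF}\cont(n,\FF,\eps)=\exp\Bigl(\Theta\bigl(n^{l-1/l}(\log n)^{1/l}\bigr)\Bigr).\]
\end{corollary}

Theorem~\ref{thm:upper} will follow from its uncoloured version.

\begin{theorem}\label{thm:uncoloured}
For every $\eps>0$ there is a constant $C_0$ such that, for all large $n$, there is a family $\mathcal C$ of $l$-graphs on $[n]$ satisfying:
\begin{enumerate}[(i)]
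\item every $l$-graph on $[n]$ with no $N$-clique is a subgraph of a member of $\mathcal C$;
\item every member of $\mathcal C$ has at most $\eps n^N$ cliques of size $N$;
\item $|\mathcal C|\leq\exp\bigl(C_0\,n^{l-1/m}(\log n)^{1/m}\bigr)$.
\end{enumerate}
\end{theorem}

The one result on containers that we quote is the following.

\begin{theorem}[Campos--Samotij (Theorem A in~\cite{CS})]\label{thm:CS}
Let $H$ be an $a$-graph on a finite set $V$, and let $0<\tau\leq1/(8a^2)$. There are a family $\mathcal S$ of subsets of $V$, each of size at most $8a^2\tau|V|$, and a set $f(T)\subseteq V$ for each $T\in\mathcal S$, such that:
\begin{enumerate}[(i)]
\item every independent set $I$ satisfies $T\subseteq I\subseteq f(T)$ for some $T\in\mathcal S$;
\item for every $T\in\mathcal S$, the $a$-graph $H[f(T)]$ has a cover $\mathcal G$ whose members have size at least $2$ and which satisfies $\sum_{L\in\mathcal G}\tau^{|L|}\leq\tau|f(T)|$.
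\end{enumerate}
\end{theorem}

\subsection{A dichotomy for arbitrary vertex sets}
The next lemma concerns a hypergraph with well-distributed edges and a set $I$ which need not be independent. Either $I$ nearly avoids one of a few large sets, or a \emph{small} subset of $I$ still spans a well-distributed family of edges.

\begin{lemma}\label{lem:dichotomy}
For all $a\geq2$ and $K\geq1$ there is a constant $K'$ such that the following holds. Let $V$ be a set of size $v\geq2$, and suppose that $0<q\leq1$ and $1/v\leq\sigma\leq q/(K'\log v)$. Let $\lambda$ be a probability measure on $V^{(a)}$, with support $H$, such that
\begin{equation}\label{eq:lambda}
\lambda[L]\leq K\sigma^{|L|-1}/v\qquad\text{for all nonempty }L\subseteq V.
\end{equation}
Then there is a family $\mathcal X$ of at most $\exp(K'\sigma v(\log v)^2)$ subsets of $\bigcup H$, each of size at least $v/(4K)$, such that every $I\subseteq V$ satisfies at least one of the following:
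\begin{enumerate}[(a)]
\item $|I\cap X|\leq qv$ for some $X\in\mathcal X$;
\item there are a set $A\subseteq I$ with $|A|\leq2qv$ and a probability measure $\nu$ on $H[A]$ such that
\begin{equation}\label{eq:nu}
\nu[L]\leq K'(\sigma/q)^{|L|-1}/(qv)\qquad\text{for all nonempty }L\subseteq V.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=1/(2K)$. Choose $\Lambda$ large in terms of $a$ and $K$, and then choose $K'$ large in terms of $a$, $K$ and $\Lambda$.

\emph{Step 1: the family $\mathcal X$.} Apply Theorem~\ref{thm:CS} to $H$ with $\tau=2K\sigma$, and discard any $T\in\mathcal S$ with $T\not\subseteq f(T)$. The members of $\mathcal S$ have size at most $s:=16a^2K\sigma v$, so $1\leq|\mathcal S|\leq(v+1)^s$. Fix $T\in\mathcal S$, with its cover $\mathcal G$. As the members of $\mathcal G$ have size at least $2$,
\[\lambda\bigl(H[f(T)]\bigr)\leq\sum_{L\in\mathcal G}\frac{K\sigma^{|L|-1}}{v}\leq\frac1{2v}\sum_{L\in\mathcal G}\tau^{|L|-1}\leq\frac12.\]
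Hence the edges meeting $D_T:=(\bigcup H)\setminus f(T)$ have measure at least $1/2$. Every vertex has degree at most $K/v$ in $\lambda$, so $|D_T|\geq\delta v$.

Let $h=\lceil16\delta^{-2}\log v\rceil$. For $T_1,\dots,T_h\in\mathcal S$, let $X(T_1,\dots,T_h)$ be the set of vertices that lie in $D_{T_i}$ for at least $\delta h/2$ indices $i$. By double counting, this set has size at least $\delta v/2=v/(4K)$. Let $\mathcal X$ be the family of all such sets. Then $|\mathcal X|\leq(v+1)^{sh}$, which is within the required bound.

From now on, suppose that $I$ does not satisfy~(a).

\emph{Step 2: the set $A$.} Let $\Pi$ be the compact convex set of functions $\pi:I\to[0,1]$ with sum $qv$, and write $\pi(D)=\sum_{u\in I\cap D}\pi(u)$. Consider a random element $T$ of $\mathcal S$ with an arbitrary distribution, and put $g(u)=\Prob(u\in D_T)$. If $T_1,\dots,T_h$ are independent copies of $T$, then by~\eqref{eq:tails} a vertex $u$ with $g(u)<\delta/4$ lies in $X(T_1,\dots,T_h)$ with probability at most $e^{-\delta^2h/8}\leq v^{-2}$. So there is some $X\in\mathcal X$ on which $g\geq\delta/4$ everywhere.

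Since $|I\cap X|>qv$, spreading a total weight of $qv$ evenly over $I\cap X$ gives a function $\pi\in\Pi$, and it satisfies $\E\,\pi(D_T)\geq\delta qv/4$. By the minimax theorem, there is a single $\pi\in\Pi$ with $\pi(D_T)\geq\delta qv/4$ for every $T\in\mathcal S$.

Form $A$ by including each $u\in I$ independently with probability $\pi(u)$. Then $\Prob(|A|>2qv)\leq1/2$. Also $(v+1)^se^{-\delta qv/32}<1/2$, because $qv\geq K'\sigma v\log v$ and $\sigma v\geq1$. By~\eqref{eq:tails} and a union bound, we may therefore fix $A\subseteq I$ such that
\begin{equation}\label{eq:A}
|A|\leq2qv\qquad\text{and}\qquad|A\cap D_T|\geq\delta qv/8\quad\text{for all }T\in\mathcal S.
\end{equation}

\emph{Step 3: covers of $H[A]$ are heavy.} Put $\rho=\sigma/q$, and let $R$ contain each element of $A$ independently with probability $\Lambda\rho\leq1$. By~\eqref{eq:A}, $\E|R\cap D_T|\geq\Lambda\delta\sigma v/8\geq2\sigma v$. The sets $T$ and $D_T$ are disjoint. So the probability that some $T\in\mathcal S$ has both $T\subseteq R$ and $|R\cap D_T|<\sigma v$ is at most
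\begin{align*}
\sum_{T\subseteq A,\ |T|\leq s}(\Lambda\rho)^{|T|}e^{-\Lambda\delta\sigma v/64}
&\leq\Lambda^s(1+\rho)^{2qv}e^{-\Lambda\delta\sigma v/64}\\
&\leq\exp\bigl(\sigma v(16a^2K\log\Lambda+2-\Lambda\delta/64)\bigr)\leq\frac12.
\end{align*}

Let $\mathcal B$ be a cover of $H[A]$ by subsets of $A$ of size at most $a$. Delete from $R$ one element of each member of $\mathcal B$ that lies inside $R$. What remains is independent, so it lies between $T$ and $f(T)$ for some $T\in\mathcal S$. For this $T$ we have $T\subseteq R$, and all of $R\cap D_T$ was deleted. Hence, with probability at least $1/2$, the set $R$ contains at least $\sigma v$ members of $\mathcal B$. Taking expectations gives
\begin{equation}\label{eq:heavy}
\Lambda^a\sum_{L\in\mathcal B}\rho^{|L|}\geq\frac{\sigma v}{2}.
\end{equation}

\emph{Step 4: the measure $\nu$.} Among all measures $\omega$ on $H[A]$ with $\omega[L]\leq\rho^{|L|}$ for every nonempty $L$, choose one of maximum total mass $W$. By maximality, the nonempty sets $L$ with $\omega[L]=\rho^{|L|}$ form a cover $\mathcal B$ of $H[A]$. Moreover $\sum_{L\in\mathcal B}\rho^{|L|}=\sum_{L\in\mathcal B}\omega[L]\leq2^aW$. Thus~\eqref{eq:heavy} gives $W\geq\sigma v/(2(2\Lambda)^a)$, and $\nu=\omega/W$ satisfies
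\[\nu[L]\leq2(2\Lambda)^a\,\frac{\rho^{|L|}}{\sigma v}=2(2\Lambda)^a\,\frac{\rho^{|L|-1}}{qv}.\]
This is~\eqref{eq:nu}.
\end{proof}

\subsection{Balanced measures}
For the rest of this section, set
\[\theta=\frac1{\log n}\qquad\text{and}\qquad q=\Bigl(\frac{\log n}{n}\Bigr)^{1/m},\]
so that $\theta q^m=1/n$. For $s\geq l-1$ put $b_s=\binom s{l-1}$. Let $\sigma_l=1$, and for $l<j\leq N$ let
\[\beta_j=\frac{j-l}{b_{j-1}-1}\qquad\text{and}\qquad\sigma_j=\theta^{\beta_j}q^{(j+\beta_j)/l}.\]
Since $jb_{j-1}=l\binom jl$, we have
\begin{equation}\label{eq:sigma}
\sigma_j^{\,b_{j-1}-1}=\theta^{j-l}q^{\binom jl-1}\qquad\text{for }l\leq j\leq N.
\end{equation}
Finally, for $l\leq s\leq j\leq N$, put
\[w_j(s)=n^{-l}\sigma_j^{\,b_{s-1}-1}.\]
In the case of graphs these are simply $\sigma_j=\theta q^{(j+1)/2}$, for $j\geq3$, and $w_j(s)=n^{-2}\sigma_j^{s-2}$.

\begin{definition}[Balanced measure]
A probability measure $\mu$ on $[n]^{(j)}$ is \emph{$K$-balanced} if $\mu[S]\leq Kw_j(|S|)$ whenever $l\leq|S|\leq j$. Its \emph{shadow} is the $l$-graph of all $l$-sets $e$ with $\mu[e]>0$.
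\end{definition}

\begin{lemma}\label{lem:numerics}
For large $n$:
\begin{enumerate}[(i)]
\item $1/n\leq\sigma_N\leq\dots\leq\sigma_{l+1}\leq q^{1+1/l}$, and hence $w_j(s)\leq w_{j-1}(s)$ for $l\leq s<j\leq N$;
\item $w_N(s)\geq n^{-s}$ for $l\leq s\leq N$;
\item $(\sigma_j/q)^{b_s-1}\leq\theta q\,n^lw_{j-1}(s)$ for $l\leq s<j\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $b_s$ is convex and $b_{l-1}=1$. So $\beta_j$ is nonincreasing in $j$, with $0<\beta_j\leq1/(l-1)$. In particular
\begin{equation}\label{eq:beta}
\beta_j(b_{s-1}-1)\leq s-l\qquad\text{whenever }l\leq s\leq j\text{ and }j>l.
\end{equation}
By~\eqref{eq:sigma}, $\sigma_N^{\,b_{N-1}-1}=(\theta q^m)^{N-l}$, so $\sigma_N=n^{-\beta_N}$. Together with~\eqref{eq:beta}, this gives~(ii). The exponent $(j+\beta_j)/l$ is strictly increasing in $j$ and $\theta=q^{o(1)}$, which gives~(i).

Part~(iii) asserts that $(\sigma_j/q)^{b_s-1}\leq\theta q\,\sigma_{j-1}^{\,b_{s-1}-1}$. If $s=j-1$, then by~\eqref{eq:sigma} both sides equal $\theta^{j-l}q^{\binom{j-1}l}$. If $s\leq j-2$, it suffices to show that the exponent of $q$ is strictly larger on the left. Multiplied by $l$, the difference between the two exponents is
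\begin{multline*}
(j-l+\beta_j)(b_s-1)-l-(j-1+\beta_{j-1})(b_{s-1}-1)\\
=(j-1-s)\binom{s-1}{l-2}-1+\beta_j(b_s-1)-\beta_{j-1}(b_{s-1}-1).
\end{multline*}
Here we used $b_s-b_{s-1}=\binom{s-1}{l-2}$ and $(l-1)b_s=s\binom{s-1}{l-2}$. If $l=2$, then $b_s=s$ and $\beta_j=\beta_{j-1}=1$, so the difference is $j-1-s>0$. If $l\geq3$, then $\binom{s-1}{l-2}\geq s-1$, so by~\eqref{eq:beta} the difference is at least $(s-1)-1-(s-l)=l-2>0$.
\end{proof}

The following proposition is the main step in the proof of the upper bound.

\begin{proposition}\label{prop:step}
For all $l\leq j\leq N$ and $K\geq1$ there is a constant $C$ such that the following holds for large $n$. If $\mu$ is a $K$-balanced probability measure on $[n]^{(j)}$, then there is a family $\mathcal Y$ of subgraphs of its shadow satisfying:
\begin{enumerate}[(i)]
\item $|Y|\geq n^l/C$ for every $Y\in\mathcal Y$;
\item $|\mathcal Y|\leq\exp(Cqn^l)$;
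\item if no member of $\supp\mu$ is a clique of the $l$-graph $G$, then $|G\cap Y|\leq Cqn^l$ for some $Y\in\mathcal Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. If $j=l$, then $|\supp\mu|\geq n^l/K$, and we may take $\mathcal Y=\{\supp\mu\}$.

Let $j>l$. Put $M=\lceil\theta n\rceil$, $V=[n]^{(l-1)}$ and $v=|V|$, so that $\max(n,n^{l-1}/l^l)\leq v\leq n^{l-1}$. Let $K'$ be the constant of Lemma~\ref{lem:dichotomy} for $a=b_{j-1}$ and $2K$. Given $G$ as in~(iii), we run a procedure with at most $M$ rounds. It maintains a measure $\omega$ on $[n]^{(j-1)}$, initially zero, whose mass grows by $1/M$ in each completed round.

\emph{One round.} Call a set $S$ with $l\leq|S|\leq j-1$ \emph{saturated} if $\omega[S]\geq2^jKw_{j-1}(|S|)$. By Lemma~\ref{lem:numerics}(i),
\[\sum_{S\text{ saturated}}\mu[S]\leq\sum_{S\text{ saturated}}Kw_{j-1}(|S|)\leq2^{-j}\sum_S\omega[S]\leq\frac12.\]
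So the restriction $\mu'$ of $\mu$ to the sets with no saturated subset has mass at least $1/2$. Let $U$ be the set of vertices $x$ with $\mu'[\{x\}]\geq1/(2n)$. We have $\sum_x\mu'[\{x\}]\geq j/2\geq1$. Also $\mu[\{x\}]\leq K/n$ for every $x$, as we see by summing the bound $\mu[e]\leq Kn^{-l}$ over the $l$-sets $e$ containing $x$. It follows that $|U|\geq n/(2K)$.

For $x\in U$, choose a set $Q\ni x$ with probability proportional to $\mu'(Q)$, and let $\lambda_x$ be the distribution of $(Q\setminus\{x\})^{(l-1)}$. This is a probability measure on $V^{(a)}$. Suppose that $L\subseteq V$ is nonempty and $\lambda_x[L]>0$, and let $S=\bigcup L$ have size $s$. Then $x\notin S$, $l-1\leq s\leq j-1$ and $|L|\leq b_s$, so
\[\lambda_x[L]\leq2n\,\mu[S\cup\{x\}]\leq2Kn^{1-l}\sigma_j^{\,b_s-1}\leq2K\sigma_j^{|L|-1}/v.\]
By Lemma~\ref{lem:numerics}(i), we have $1/v\leq\sigma_j\leq q/(K'\log v)$. Thus Lemma~\ref{lem:dichotomy} applies to $\lambda_x$ and gives a family $\mathcal X_x$. We take $I$ to be the link $G_x$.

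If alternative~(a) holds for every $x\in U$, the procedure \emph{halts}. Otherwise, choose $x\in U$ and $A\subseteq G_x$ as in alternative~(b), and \emph{record} the pair $(x,A)$. The requirements on $\nu$ in~(b) involve only $\lambda_x$ and $A$, so we select $\nu$ by a fixed rule depending only on these. Regard $\nu$ as a measure on $(j-1)$-sets $P$ through the injection $P\mapsto P^{(l-1)}$, and replace $\omega$ by $\omega+\nu/M$. This completes the round.

\emph{The number of records.} At each stage $\omega$, and hence $U$ and the families $\mathcal X_x$, are determined by the sequence of pairs recorded so far, with no further reference to $G$. The number of possible sequences is at most
\begin{equation}\label{eq:records}
\bigl(1+n(v+1)^{2qv}\bigr)^M=\exp\bigl(O(Mqv\log n)\bigr)=\exp\bigl(O(qn^l)\bigr).
\end{equation}

\emph{Case 1: the procedure halts.} For each $x\in U$, choose $X_x\in\mathcal X_x$ with $|G_x\cap X_x|\leq qv$, and let
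\[Y=\bigl\{f\cup\{x\}:x\in U,\ f\in X_x\bigr\}.\]
Then $Y$ lies in the shadow of $\mu$, and
\[|Y|\geq\frac{|U|v}{8Kl}=\Omega(n^l),\qquad|G\cap Y|\leq nqv\leq qn^l.\]
Given the record, the number of possibilities for $Y$ is at most $\exp(nK'\sigma_jv(\log v)^2)$. This is $\exp(o(qn^l))$, because $\sigma_j\leq q^{1+1/l}$. We place all these graphs in $\mathcal Y$.

\emph{Case 2: all $M$ rounds are completed.} Now $\omega$ is a probability measure. Suppose that $P$ received positive weight in a round in which $(x,A)$ was recorded. Then $P\cup\{x\}\in\supp\mu$ and $P^{(l-1)}\subseteq A\subseteq G_x$. As $P\cup\{x\}$ is not a clique of $G$, neither is $P$. So no member of $\supp\omega$ is a clique of $G$, and the shadow of $\omega$ lies in that of $\mu$.

Let $S$ have size $s$, where $l\leq s\leq j-1$. Apply~\eqref{eq:nu} with $L=S^{(l-1)}$, followed by Lemma~\ref{lem:numerics}(iii). We find that one round increases $\omega[S]$ by at most
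\[\frac{K'(\sigma_j/q)^{b_s-1}}{Mqv}\leq\frac{K'\theta n^l}{Mv}\,w_{j-1}(s)\leq K'l^l\,w_{j-1}(s).\]
Once $S$ is saturated, $\omega[S]$ does not increase again. Hence $\omega$ is $(2^jK+K'l^l)$-balanced. We apply the inductive hypothesis to $\omega$ and add the resulting family, which depends only on the record, to $\mathcal Y$.

In both cases $\mathcal Y$ contains a graph as required in~(iii), and every graph placed in $\mathcal Y$ satisfies~(i). Each record contributes $\exp(O(qn^l))$ graphs, so~(ii) follows from~\eqref{eq:records}.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:uncoloured}]
We may assume that $\eps<1$. Suppose that an $l$-graph $\Gamma$ on $[n]$ has more than $\eps n^N/2$ cliques of size $N$. The uniform measure $\mu$ on these cliques has $\mu[S]\leq(2/\eps)n^{-|S|}$, so it is $(2/\eps)$-balanced by Lemma~\ref{lem:numerics}(ii). Proposition~\ref{prop:step} gives a family $\mathcal Y(\Gamma)$ of subgraphs of $\Gamma$, with a constant $C$ that does not depend on $\Gamma$.

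Let $G$ have no $N$-clique, and begin with $\Gamma=K_n^{(l)}$. While $\Gamma$ has more than $\eps n^N/2$ cliques of size $N$, choose $Y\in\mathcal Y(\Gamma)$ with $|G\cap Y|\leq Cqn^l$, and replace $\Gamma$ by $\Gamma\setminus Y$. Each step removes at least $n^l/C$ edges, so there are at most $C$ steps. The final $\Gamma$ is therefore one of $\exp(O(qn^l))$ possible $l$-graphs, and $|G\setminus\Gamma|\leq C^2qn^l$.

Fix, once and for all, a partition of $[n]^{(l)}$ into $O(qn^l)$ blocks, each of size at most $\eps/(2C^2q)$. The container for $G$ is the union of $\Gamma$ and all the blocks that meet $G\setminus\Gamma$. These blocks have at most $\eps n^l/2$ edges in total, so they create at most $\eps n^N/2$ further $N$-cliques. There are only $2^{O(qn^l)}$ sets of blocks. Since $qn^l=n^{l-1/m}(\log n)^{1/m}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
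For a template $t$ and $F\in\FF$, define an $l$-graph on $[N]\times[n]$ by
\[G_F(t)=\{J*e:F(J)\in t(e)\}.\]
Any two vertices of a clique lie in a common edge. So every $N$-clique of $G_F(t)$ has the form $\{(1,x_1),\dots,(N,x_N)\}$ with $x_1<\dots<x_N$. These cliques correspond exactly to the $N$-sets $Q$ with $F(J)\in t(Q_J)$ for all $J$.

Let $\mathcal C$ be given by Theorem~\ref{thm:uncoloured} on the vertex set $[N]\times[n]$, with $\eps'=\eps k^{-r}N^{-2N}$ in place of $\eps$. For each choice of $(\Gamma_F)_{F\in\FF}\in\mathcal C^{\FF}$, put
\[t(e)=\bigl\{i\in[k]:J*e\in\Gamma_F\text{ for all }F\in\FF\text{ and }J\in[N]^{(l)}\text{ with }F(J)=i\bigr\}.\]
Let $\mathcal T$ consist of those $t$ in which no palette is empty. As $|\FF|\leq k^r$, we obtain~(iii). Since $G_F(t)\subseteq\Gamma_F$, each $t\in\mathcal T$ has at most $k^r\eps'(Nn)^N\leq\eps\binom nN$ bad sets, which is~(ii).

Finally, let $t'$ be a template with no bad set. Then no $G_F(t')$ has an $N$-clique, so we may choose $\Gamma_F\supseteq G_F(t')$ for every $F$. The corresponding $t$ contains $t'$, which proves~(i).
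\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The construction}
Let $V_1,\dots,V_N$ be disjoint sets of size $n$. A set is \emph{crossing} if it meets each $V_i$ at most once, and its \emph{type} is the set of indices $i$ for which it meets $V_i$. We shall apply the following theorem to the complements of a family of containers.

\begin{theorem}\label{thm:hitting}
For every $\delta>0$ there is a constant $c_0>0$ such that the following holds for large $n$. Let $\mathcal S$ be a family of at most
\[\exp\bigl(c_0\,n^{l-1/m}(\log n)^{1/(r-1)}\bigr)\]
$l$-graphs, each consisting of at least $\delta n^l$ crossing $l$-sets. Then there is an $l$-graph $G$ of crossing sets which has no $N$-clique and shares an edge with every member of $\mathcal S$.
\end{theorem}

By passing to subgraphs and replacing $\delta$ by $\delta/r$, we may assume that within each $S\in\mathcal S$ all edges have the same type. Let $\gamma>0$ be a sufficiently small constant, depending on $\delta$, and define $p$, $u$, $d$ and $M$ by
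\[n^{N-l}p^{r-1}=\gamma\log n,\qquad u=pn^{l-1},\qquad d=n^{N-l}p^{r-3},\qquad M=\lceil p^{-1/2}\rceil.\]
For large $n$ we have $n^{-1/m}\leq p=n^{-1/m+o(1)}$ and $u\geq n^{1/2}$.

Let $G_0$ contain each crossing $l$-set of type other than $[l]$ independently with probability $p$. Obtain $G$ by adding every $l$-set $e$ of type $[l]$ for which $G_0\cup\{e\}$ has no $N$-clique. An $N$-clique of $G$ would be crossing, and so would contain exactly one edge of type $[l]$. Hence $G$ has no $N$-clique. The work lies in showing that $G$ meets the members of $\mathcal S$ of type $[l]$.

Let $Y$ be the family of crossing sets of type $\{2,\dots,l\}$. Let $U$ be the family of all other crossing $(l-1)$-sets disjoint from $V_1$, and let $U^*\subseteq U$ consist of those of type $\{3,\dots,l+1\}$. Thus $|Y|=|U^*|=n^{l-1}$ and $|U|\leq rn^{l-1}$. We split $G_0$ into mutually independent pieces:
\begin{itemize}
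\item the links $A_x=(G_0)_x\subseteq U$, for $x\in V_1$;
\item the sets $B_y=\{z\in V_{l+1}:y\cup\{z\}\in G_0\}$, for $y\in Y$;
\item the set $R$ of edges that avoid $V_1$ and are not of type $\{2,\dots,l+1\}$.
\end{itemize}

For $A\subseteq U$, let $\mathcal Q(A)$ be the family of crossing sets $Q$ of type $\{2,\dots,N\}$ such that $Q^{(l-1)}\cap U\subseteq A$ and every $l$-subset of $Q$ not of type $\{2,\dots,l+1\}$ lies in $R$. This imposes $r-2$ conditions on $Q$. For $y\in Y$, put
\[Z_y(A)=\{z\in V_{l+1}:y\cup\{z\}\subseteq Q\text{ for some }Q\in\mathcal Q(A)\}.\]
Say that $A$ \emph{blocks} $y$ if $B_y\cap Z_y(A)\neq\emptyset$. By construction, for $x\in V_1$ and $y\in Y$,
\begin{equation}\label{eq:block}
\{x\}\cup y\in G\quad\Longleftrightarrow\quad A_x\text{ does not block }y.
\end{equation}
For triangles, $Z_y(A)=A\subseteq V_3$, and~\eqref{eq:block} says that $xy$ is an edge exactly when $A_x$ and $B_y$ are disjoint.

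\subsection{Lemmas}
For $f\in U^*$, let $d_A(f)$ be the number of members of $\mathcal Q(A)$ that contain $f$.

\begin{definition}[Typical sets and scattered sequences]
Given $R$, a set $A\subseteq U$ is \emph{typical} if
\[|A|\leq2ru\qquad\text{and}\qquad\sum_{f\in A\cap U^*}|d_A(f)-d|\leq\frac{ud}{\log n}.\]
A sequence $A^1,A^2,\dots$ of typical sets is \emph{scattered} if $|A^i\cap\bigcup_{h<i}A^h|\leq u/\log n$ for every $i$.
\end{definition}

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the link $A_x$ is typical for all but at most $\delta n/4$ vertices $x\in V_1$.
\end{lemma}

\begin{proof}
Fix $x\in V_1$ and $f\in U^*$, and condition on $f\in A_x$. There are $n^{N-l}$ candidate sets $Q\supseteq f$, each subject to $r-3$ further conditions. So $d_{A_x}(f)$ has mean $d$. Two candidates with exactly $s$ common vertices outside $f$ share at most
\[e_s=\min\Bigl\{\tbinom{l+s}{l}-1,\ r-3\Bigr\}\]
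of these conditions. We have $e_0=0$. We also have $e_s<ms$ for $1\leq s\leq N-l$: for $s<N-l$ this follows from strict convexity, and for $s=N-l$ from $r-3<r-1$. Therefore
\[\frac{\Var d_{A_x}(f)}{d^2}\leq\sum_{s=1}^{N-l}\binom{N-l}{s}n^{-s}p^{-e_s}=n^{-\Omega(1)}.\]
Hence $\sum_{f\in A_x\cap U^*}|d_{A_x}(f)-d|$ has expectation at most $n^{-\Omega(1)}ud$. Moreover $|A_x|$ is binomial with mean at most $ru$. By the inequalities of Markov and Chebyshev, $A_x$ is typical with probability $1-o(1)$. Applying Markov's inequality to the number of exceptional vertices $x$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:scattered}
With probability $1-o(1)$, for every scattered sequence $A^1,\dots,A^M$, fewer than $\delta|Y|/2$ elements of $Y$ are blocked by all of $A^1,\dots,A^M$.
\end{lemma}

\begin{proof}
Condition on $R$ and fix a scattered sequence, so that only the sets $B_y$ are random. Put
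\[Z_{y,i}=Z_y(A^i)\qquad\text{and}\qquad Z'_{y,i}=Z_{y,i}\cap\bigcup_{h<i}Z_{y,h}.\]
Each $Q\in\mathcal Q(A^i)$ contains exactly one member of $U^*$. As $A^i$ is typical, for any $W\subseteq U$ the number of $Q\in\mathcal Q(A^i)$ for which this member lies in $W$ is at most
\begin{equation}\label{eq:W}
d\bigl(|A^i\cap W|+u/\log n\bigr).
\end{equation}
If $z\in Z'_{y,i}$, then the member of $U^*$ contained in $y\cup\{z\}$ lies in $\bigcup_{h<i}A^h$. Apply~\eqref{eq:W} with $W=U$ and with $W=\bigcup_{h<i}A^h$, and note that $pud=|Y|\gamma\log n$. This gives, for every $i$,
\[\frac1{|Y|}\sum_{y\in Y}p|Z_{y,i}|\leq3r\gamma\log n\qquad\text{and}\qquad\frac1{|Y|}\sum_{y\in Y}p|Z'_{y,i}|\leq2\gamma.\]

Call $i$ \emph{good for $y$} if $p|Z_{y,i}|\leq\sqrt\gamma\log n$ and $p|Z'_{y,i}|\leq\sqrt\gamma$. By Markov's inequality, at most a $(3r+2)\sqrt\gamma$ proportion of the pairs $(y,i)$ fail to be good. So all but at most $(6r+4)\sqrt\gamma\,|Y|$ elements $y$ have at least $M/2$ good indices.

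Fix such an element $y$, with $g\geq M/2$ good indices, and let $E_i$ be the event that $B_y\cap Z_{y,i}=\emptyset$. Since $1-p\geq e^{-2p}$, for distinct good indices $h$ and $i$ we have
\[\Prob(E_i)\geq n^{-2\sqrt\gamma}\qquad\text{and}\qquad\frac{\Prob(E_h\cap E_i)}{\Prob(E_h)\Prob(E_i)}=(1-p)^{-|Z_{y,h}\cap Z_{y,i}|}\leq e^{2\sqrt\gamma}.\]
The random variable $X=g^{-1}\sum_{i\text{ good}}\mathbf 1_{E_i}/\Prob(E_i)$ has mean $1$, and it vanishes if $y$ is blocked by every $A^i$. As $g\geq n^{1/(2m)-o(1)}$ and $\gamma$ is small, Chebyshev's inequality gives
\[\Prob(X=0)\leq\Var X\leq\frac{n^{2\sqrt\gamma}}{g}+e^{2\sqrt\gamma}-1\leq3\sqrt\gamma.\]

The expected number of elements blocked by every $A^i$ is thus at most $(6r+7)\sqrt\gamma\,|Y|\leq\delta|Y|/4$. The sets $B_y$ are independent, so by~\eqref{eq:tails} this number reaches $\delta|Y|/2$ with probability at most $\exp(-\delta^2n^{l-1}/8)$. On the other hand, the number of scattered sequences of length $M$ is at most
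\[(|U|+1)^{2ruM}=\exp\bigl(O(p^{1/2}n^{l-1}\log n)\bigr)=\exp\bigl(o(n^{l-1})\bigr).\]
A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:row}
Condition on any $R$ and $(B_y)_{y\in Y}$ for which the conclusion of Lemma~\ref{lem:scattered} holds. If $x\in V_1$ and $Y'\subseteq Y$ has size at least $\delta|Y|/2$, then
\[\Prob\bigl(A_x\text{ is typical and blocks every element of }Y'\bigr)\leq e^{-u/(3m)}.\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the family of typical sets that block every element of $Y'$. Every scattered sequence of members of $\mathcal A$ has length less than $M$. Take one that cannot be extended, and let $W$ be the union of its terms. Then $|W|\leq2ruM$, and every $A\in\mathcal A$ has $|A\cap W|\geq a:=\lceil u/\log n\rceil$. Since $pM=n^{-1/(2m)+o(1)}$,
\[\Prob(A_x\in\mathcal A)\leq\binom{|W|}{a}p^a\leq(2erpM\log n)^a\leq n^{-a/(3m)}\leq e^{-u/(3m)}.\qedhere\]
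\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $\mathcal E$ be the event that the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:scattered} both hold. It has probability $1-o(1)$. If $S\in\mathcal S$ has type other than $[l]$, then $\Prob(G\cap S=\emptyset)\leq e^{-\delta pn^l}$.

Suppose that $S$ has type $[l]$. At least $\delta n/2$ vertices $x\in V_1$ have a link $S_x\subseteq Y$ of size at least $\delta|Y|/2$. If $\mathcal E$ holds and $G\cap S=\emptyset$, then by~\eqref{eq:block}, for at least $\delta n/4$ of these vertices, $A_x$ is typical and blocks all of $S_x$. Given $R$ and the sets $B_y$, the links $A_x$ are independent. So Lemma~\ref{lem:row} gives
\[\Prob(\mathcal E\text{ holds and }G\cap S=\emptyset)\leq2^n\exp\Bigl(-\frac{\delta nu}{12m}\Bigr)\leq\exp\Bigl(-\frac{\delta pn^l}{13m}\Bigr).\]

The probability that $G$ misses some member of $\mathcal S$ is therefore at most
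\[o(1)+|\mathcal S|\exp\Bigl(-\frac{\delta pn^l}{13m}\Bigr).\]
Since $pn^l=n^{l-1/m}(\gamma\log n)^{1/(r-1)}$, this is $o(1)$ when $c_0=\delta\gamma^{1/(r-1)}/(14m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case we define $\FF$, and then consider a collection $\mathcal T$ of templates with at most $\eps\binom nN$ bad sets each. Assuming that $|\mathcal T|$ is below the stated bound, for a small enough $c_0$, we find a member of $\Forb(\FF)_n$ contained in none of them.

(a) Let $\FF$ consist of the colouring in which every edge has colour $1$. Choose disjoint sets $V_1,\dots,V_N\subseteq[n]$ of size $n'=\lfloor n/N\rfloor$. As $\eps<N!/N^N$, there is a constant $\delta>0$ with $\eps\binom nN\leq(1-\delta)(n')^N$ for large $n$. For $t\in\mathcal T$, let $S_t$ be the family of crossing $l$-sets $e$ with $1\notin t(e)$. Every crossing $N$-set that is not bad contains a member of $S_t$, so $|S_t|\geq\delta(n')^l$.

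Theorem~\ref{thm:hitting} provides an $l$-graph $G$ with no $N$-clique that meets every $S_t$. Give its edges colour $1$, and give all other edges colour $2$. This colouring lies in $\Forb(\FF)_n$ and is contained in no member of $\mathcal T$.

(b) Identify $2^r$ of the colours with the subsets of $[N]^{(l)}$. Let $\FF$ consist of all colourings $F$ that use only these colours and satisfy $J\in F(J)$ for every $J\in[N]^{(l)}$. Take $V_i=\{i\}\times[n]$, and for $t\in\mathcal T$ let
\[S_t=\{J*e:\text{no colour in }t(e)\text{ is a set containing }J\}.\]
If an $N$-set $Q$ is not bad for $t$, then $J*Q_J\in S_t$ for some $J$. Hence $|S_t|\geq(1-\eps)\binom nN/n^{N-l}=\Omega(n^l)$.

Let $G$ be given by Theorem~\ref{thm:hitting}, and define $c(e)=\{J:J*e\in G\}$. As $G$ has no $N$-clique, $c\in\Forb(\FF)_n$. For each $t\in\mathcal T$ there is some $J*e\in G\cap S_t$. Then $J\in c(e)$, so $c(e)\notin t(e)$.
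\end{proof}

\section{Examples and applications}\label{sec:apps}

\subsection{Triangle-free graphs}
Following Gunby, He and Narayanan~\cite[Section~5]{GHN}, let $f(s,n)$ be the least number of graphs on $[n]$, each missing at least $s$ edges, such that every triangle-free graph on $[n]$ is a subgraph of one of them. For $s=\alpha n^2$, they bounded $\log f(s,n)$ between $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$. Neither bound is sharp in general.

\begin{corollary}
For every fixed $\alpha\in(0,1/4)$ we have $\log f(\alpha n^2,n)=O(n^{3/2}\sqrt{\log n})$. If $\alpha\in(1/6,1/4)$, then
\[\log f(\alpha n^2,n)=\Theta\bigl(n^{3/2}\sqrt{\log n}\bigr).\]
\end{corollary}

\begin{proof}
By supersaturation for Mantel's theorem~\cite{ES}, if $\alpha<1/4$ then there is $\eps>0$ such that, for large $n$, every graph on $[n]$ with at most $\eps n^3$ triangles misses at least $\alpha n^2$ edges. The upper bound now follows from Theorem~\ref{thm:uncoloured}.

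Fix a complete tripartite graph in $[n]$ with parts of size $\lfloor n/3\rfloor$. A graph missing $\alpha n^2$ edges of $K_n$ misses at least $(\alpha-1/6-o(1))n^2$ edges of this tripartite graph. So for $\alpha>1/6$ the lower bound follows from Theorem~\ref{thm:hitting}.
\end{proof}

\subsection{Expectation thresholds of down-sets}
The \emph{expectation threshold} of the down-set of $K_N$-free graphs on $[n]$ is the least $p$ for which these graphs can be covered by a family $\mathcal C$ with
\[\sum_{\Gamma\in\mathcal C}(1-p)^{\binom n2-|\Gamma|}\leq\frac12.\]
Warnke~\cite{Warnke} proved that it is $\Omega(n^{-2/(N+1)})$, and recorded the upper bound $O(n^{-2/(N+1)}\log n)$, observed by Marciano and Nenadov. For $N=3$ the better bound $O(\sqrt{\log n/n})$ was proved in~\cite{GHN}. We extend the latter to all cliques.

\begin{corollary}
For every $N\geq3$, the expectation threshold of the down-set of $K_N$-free graphs on $[n]$ is $O\bigl((\log n/n)^{2/(N+1)}\bigr)$.
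\end{corollary}

\begin{proof}
Theorem~\ref{thm:uncoloured} gives a covering family $\mathcal C$ whose members have at most $\frac12\binom nN$ cliques of size $N$. By double counting, each member misses at least $\binom n2/(2r)$ edges. The sum above is then at most $|\mathcal C|\exp(-p\binom n2/(2r))$. This is at most $1/2$ when $p$ is a large constant multiple of $(\log n/n)^{2/(N+1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The exact power of the logarithm}
The two sides of~\eqref{eq:summary} differ by a factor of order $(\log n)^{(N-l-1)/(r-1)}$. This exponent is zero when $N=l+1$, and is never more than $2/9$. We have not been able to close the gap for $N\geq l+2$. In the first open case, that of $K_4$-free graphs, the logarithm of the number of containers needed lies between $\Omega(n^{8/5}(\log n)^{1/5})$ and $O(n^{8/5}(\log n)^{2/5})$.

\begin{problem}
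Let $N\geq l+2$. Does Theorem~\ref{thm:upper} remain true with $(\log n)^{1/(r-1)}$ in place of $(\log n)^{1/m}$?
\end{problem}

The deduction of Theorem~\ref{thm:upper} from Theorem~\ref{thm:uncoloured} loses only a constant factor in the exponent. It is therefore enough to answer this question for $K_N^{(l)}$-free $l$-graphs.

\subsection{Containers missing few edges}
Our lower bound holds for every $\eps<1$ once there are $2^r$ colours. With two colours it needs $\eps<N!/N^N$, because the construction is $N$-partite. A version of Theorem~\ref{thm:hitting} in which the members of $\mathcal S$ need not consist of crossing sets would remove this restriction. It would also determine the order of $\log f(\alpha n^2,n)$ for all $\alpha\in(0,1/4)$.

\end{document}
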